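# Toroidal Grid Minors and Crossing Number: The Optimal Dependence on the Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *toroidal expanse* $\mathrm{Tex}(G)$ is the number of vertices in a largest toroidal grid minor of $G$. Let $G$ have maximum degree $\Delta$ and be embedded in the orientable surface of genus $g$. Chimani, Hliněný and Salazar proved that $\mathrm{cr}(G)=O(8^g\Delta^2)\cdot\mathrm{Tex}(G)$ once the face-width reaches a threshold of order $2^g\Delta$. We prove that $\mathrm{cr}(G)=O(\Delta^2g\log g)\cdot\mathrm{Tex}(G)$, with a threshold of order $\log g$. This ratio is optimal up to an absolute constant for all $g$ and $\Delta$, however large the face-width is. For the minor crossing number the optimal ratio is $\Theta(g\log g)$, with no restriction on degrees.

## 1. Introduction

Robertson and Seymour [RS88] proved that a fixed graph on a surface is a minor of every graph embedded densely enough in that surface. Density is measured by the *face-width* $\mathrm{fw}(G)$, the least number of points in which a noncontractible closed curve meets $G$. For the *toroidal grids* $C_p\Box C_q$ there is a sharp form of this result.

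**Theorem 1.1** (de Graaf and Schrijver [GS94]). *A graph embedded in the torus with face-width $r\ge5$ has $C_p\Box C_p$ as a minor for $p=\lfloor 2r/3\rfloor$.*

**Toroidal expanse and crossing number.** Chimani, Hliněný and Salazar [CHS20] studied grids of all proportions in the orientable surface $\Sigma_g$ of genus $g$. They showed that such grids govern the planar crossing number $\mathrm{cr}(G)$.

**Definition 1.2** ([CHS20]). The *toroidal expanse* $\mathrm{Tex}(G)$ is the maximum of $pq$ over the minors $C_p\Box C_q$ of $G$ with $p,q\ge3$. It is $0$ if there is no such minor.

**Theorem 1.3** ([CHS20]). *Let $G$ have maximum degree $\Delta$ and be embedded in $\Sigma_g$, $g\ge1$. Then $\mathrm{Tex}(G)\le12\,\mathrm{cr}(G)$. If $\mathrm{fw}(G)\ge5\cdot2^{g-1}\lfloor\Delta/2\rfloor$, then also $\mathrm{cr}(G)=O(8^g\Delta^2)\cdot\mathrm{Tex}(G)$.*

For fixed $g$ and $\Delta$ they deduce a polynomial time approximation of $\mathrm{cr}(G)$. Its ratio is $O(8^g\Delta^2)$ under the density assumption, and a larger function of $g$ and $\Delta$ without it. They ask whether the dependence on $g$ can be made polynomial. They also suggest a degree-free version for the *minor crossing number* $\mathrm{mcr}(G)$, the least crossing number of a graph having $G$ as a minor [BFM06], but report one only for the torus.

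We know of no published improvement of Theorem 1.3. The bound $\mathrm{cr}(G)=O(g\Delta n)$ of Djidjev and Vrťo [DV12] and the approximation ratios in [CMS11, CT22] all depend on the number $n$ of vertices. We determine the best ratio in Theorem 1.3 up to an absolute constant.

**Theorem 1.4** (Main Theorem). *There are absolute constants $C,c>0$ such that the following hold for every $g\ge1$.*

*(a) If $G$ has maximum degree $\Delta$ and is embedded in $\Sigma_g$ with $\mathrm{fw}(G)\ge C\log(g+1)$, then*
$$\tfrac1{12}\mathrm{Tex}(G)\le\mathrm{mcr}(G)\le C\,g\log(g+1)\,\mathrm{Tex}(G)$$
*and*
$$\mathrm{cr}(G)\le C\,\Delta^2g\log(g+1)\,\mathrm{Tex}(G).$$

*(b) For fixed $g$, a drawing of such a graph that meets the last bound can be found in polynomial time. It approximates $\mathrm{cr}(G)$ within a factor $O(\Delta^2g\log(g+1))$.*

*(c) For all $\Delta\ge3$ and $r$, some graph $G$ of maximum degree at most $\Delta$ is embedded in $\Sigma_g$ with $\mathrm{fw}(G)\ge r$ and satisfies*
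$$\mathrm{mcr}(G)\ge c\,g\log(g+1)\,\mathrm{Tex}(G),\qquad \mathrm{cr}(G)\ge c\,\Delta^2g\log(g+1)\,\mathrm{Tex}(G).$$

As in [DV12, CHS20], the drawing is obtained by removing edges and reinserting them. In [CHS20] the handles are cut one at a time, and each cut loses a constant factor. We instead replace $G$ by a weighted graph with $O(g)$ edges, and we build grids that run through many handles at once. The main external tools are Schrijver's theorem on disjoint cycles of prescribed homotopy [Sc91] and Steiner point removal in planar graphs [CCL+23].

Section 2 fixes notation. Section 3 states the main steps and derives (a) and (b) from them. These steps are proved in Sections 4–7. Section 8 proves (c), and Section 9 lists what remains open.

## 2. Preliminaries

Graphs may have loops and parallel edges, and all surfaces are orientable. As in [CHS20], the embedding of $G$ is assumed cellular. Other embeddings are cellular only when we say so. We put $\Lambda=\log_2(g+1)$, and write $x\preceq y$ if $x\le Ky$ for an absolute constant $K$. Homology has coefficients in $\mathbb Z_2$.

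### 2.1. Weighted graphs on surfaces

Edge weights $w$ are nonnegative integers, equal to $1$ by default. For a weighted graph $F$, the graphs $aF$ and $\lceil F/k\rceil$ have weights $aw$ and $\lceil w/k\rceil$. The dual $F^*$ inherits the weights, and $Y^*$ is the dual subgraph given by an edge set $Y$. The weight of a walk $W$ is $\|W\|$.

For a closed curve $D$, let $\ell_F(D)$ be the least total weight of edges crossed by a curve that is freely homotopic to $D$ and avoids $V(F)$. Let $\ell^\bullet_F(D)$ be the least number of intersections with $F$ when vertices may be used. For unweighted subcubic graphs the two agree. Inequalities between such functions are meant for all $D$.

The *ribbon surface* $R(F)$ consists of a small disc around each vertex and a band along each edge. Its genus, summed over components, is $g(F)$. A graph or a system of curves is *carried* by $F$ if, up to isotopy, it lies in $R(F)$ and meets the band of each edge $e$ in lengthwise arcs of total weight at most $w(e)$. If $F'$ is carried by $F$, then $\ell_{F'}\le\ell_F$.

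A drawing of $F$ in the sphere is *faithful* if it preserves the rotation at every vertex and no edge crosses itself. Its *cost* is the sum of $w(e)w(f)$ over all crossings of edges $e,f$. A faithful drawing thickens to an immersion of $R(F)$. Its cost therefore bounds the crossing number of every unweighted graph carried by $F$.

Let $G^\circ$ be the cubic graph obtained by replacing each vertex of $G$ with a small circle. Then
$$\ell^\bullet_G\le\ell_{G^\circ}\le2\ell^\bullet_G,\qquad \mathrm{mcr}(G)\le\mathrm{cr}(G^\circ),\qquad \mathrm{cr}(G)\le\Delta^2\mathrm{cr}(G^\circ).\tag{1}$$
For the last inequality, take a drawing of $G^\circ$ and delete one edge of each circle. Then contract the remaining path, dragging at most $\Delta$ edges along it.

### 2.2. Multicurves and disjoint cycles

A *multicurve* $\beta$ is a finite family of disjoint noncontractible simple closed curves. The multicurve $a\beta$ has $a$ parallel copies of each. Viewing $\beta$ as a graph defines $\ell_\beta$. It is standard that $\ell_\beta(D)$ is the sum of the geometric intersection numbers of $D$ with the curves of $\beta$; see [FM12] for the basic facts on curves used here. A graph *realizes* $\beta$ if it contains pairwise vertex-disjoint cycles, one homotopic to each curve of $\beta$.

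**Theorem 2.1** (Schrijver [Sc91]). *An embedded graph $F$ realizes $\beta$ if and only if every closed curve $D$ meets $F$ at least $\ell_\beta(D)$ times, and strictly more often if $D$ is doubly odd. Here $D$ is doubly odd if it is a concatenation of closed curves $D_1,D_2$ based off $F$ such that, for each $D_i$, the numbers of intersections with $F$ and of crossings with $\beta$ differ in parity.*

We use only the following consequence:
$$\text{if }\ 2\ell_\beta\le\ell^\bullet_F,\ \text{ then } F \text{ realizes }\beta.\tag{2}$$
Indeed, under this hypothesis equality in Theorem 2.1 can hold only if $D$ misses $F$. Then $\ell_\beta(D_1)=0$, so $D_1$ crosses $\beta$ an even number of times and $D$ is not doubly odd.

To apply (2) to a graph $P$ with positive weights, we build an unweighted subcubic graph $P^\#$ carried by $P$. Replace each edge $e$ by $w(e)$ parallel *strands*. If $d(v)$ strand ends arrive at the disc of a vertex $v$, draw $d(v)$ concentric circles in the disc and extend the strands radially to the innermost one. Wherever a strand meets a circle, let them share one short edge. The part of $P^\#$ inside the disc is the *gadget* of $v$.

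**Lemma 2.2.** *We have $\ell_P\le2\ell_{P^\#}$. Consequently, every multicurve $\beta$ with $\ell_\beta\le\ell_P$ is carried by $4P$.*

*Proof.* Choose a uniformly random strand of each edge $e$ and give it weight $w(e)$. Choose a uniformly random circle of each vertex $v$ and give it weight $d(v)$. An edge of $P^\#$ lies on at most one strand and one circle, so it receives expected total weight at most $2$.

Whenever a curve passes through the inside of the chosen circle of $v$, reroute it just outside. The new route crosses strands of total weight at most $d(v)$, so it is no more expensive. Shrinking the chosen circles to points gives a copy of $P$, and the inequality follows.

For the consequence, note that $2\ell_\beta\le\ell_{(4P)^\#}$ and apply (2). ∎

### 2.3. Planarizing and packing

A simple closed curve is *nonseparating in $R(P)$* if some closed curve in $R(P)$ crosses it an odd number of times.

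**Definition 2.3.** Let $P$ be an embedded weighted graph.

- $\pi(P)$ is the least weight of a *planarizing set*, that is, an edge set $Z$ with $g(P-Z)=0$.
- Let $P_0\subseteq P$ be connected of genus $0$, and let $e\in E(P)\setminus E(P_0)$ have both ends in $P_0$. The rotations place the ends of $e$ in two faces of the spherical embedding of $P_0$. Then $\eta(P)$ is the largest weighted dual distance between two such faces, over all $P_0$ and $e$. It is $0$ if there is no such pair.
- $\theta(P)=\pi(P)+\eta(P)$.
- $\nu(P)$ is the largest number of disjoint curves, nonseparating in $R(P)$, that together are carried by $P$.

Neither $\pi$ nor $\eta$ increases when we pass to a subgraph.

**Lemma 2.4.** *We have $\eta(P)\le\nu(P)$. If all weights are positive, then $\pi(P)\le2\pi(P^\#)$.*

*Proof.* Let $P_0$, $e$ and the faces $a,b$ attain $\eta=\eta(P)$. Subdivide the positive edges of $P_0^*$ into unit edges. For $0\le i<\eta$, take nested thin neighborhoods of the subgraphs induced by the vertices within distance $i$ of $a$. Each neighborhood has a boundary circle separating $a$ from $b$. These $\eta$ circles are disjoint, and together they cross each unit edge at most once. A cycle through $e$ in $P_0+e$ crosses each of them an odd number of times. This proves the first inequality.

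Now let $Z$ be a smallest planarizing set of $P^\#$, and make the random choice of Lemma 2.2. Delete an edge of $P$ if $Z$ meets its chosen strand or the chosen circle at one of its ends. The expected deleted weight is at most $2|Z|$. Apart from isolated vertices, the rest of $P$ arises from a subgraph of $P^\#-Z$ by shrinking circles, so it has genus $0$. ∎

## 3. Breakdown of the proof of Theorem 1.4

We replace $G^\circ$ by a weighted graph $H$ with $O(g)$ edges. Let $k_P$ denote the least edge weight in a connected subgraph $P$ of $H$. The upper bound is the chain
$$\mathrm{cr}(G^\circ)\ \preceq\ g\cdot\max_P k_P\,\theta(P)\ \preceq\ g\Lambda\cdot\mathrm{Tex}(G).$$
The factor $g$ counts the edges of $H$. The factor $\Lambda$ comes from comparing $\pi$ with $\nu$.

### 3.1. A model with few edges

**Lemma 3.1.** *There is an absolute constant $C_1$ with the following property. For every weighted graph $F$ cellularly embedded in $\Sigma_g$ there is a cellularly embedded cubic weighted graph $H$, with at most $36g$ edges and $10g$ faces, such that*

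*(i) $F$ is carried by $H$, and*

*(ii) $\ell_\beta\le aC_1\ell_F$ for every integer $a\ge1$ and every multicurve $\beta$ carried by $aH$.*

*If $F$ has positive weights, then so does $H$.*

We call $H$ a *model* of $F$. Edges of small weight are too narrow to host a grid. The next lemma deals with them, and it is the only place where density is needed.

**Lemma 3.2.** *Let $H$ be cellularly embedded in $\Sigma_g$, with positive weights and at most $10g$ faces. Let $\lambda\ge1$ be an integer, and suppose that $\ell_H(D)>81\lambda\lceil\ln10g\rceil$ for all noncontractible $D$. Then there is a set $S$ of edges, each of weight less than $\lambda$, such that $S^*$ is a forest and $H'=\lceil(H-S)/\lambda\rceil$ satisfies $\lambda\ell_{H'}\le25\ell_H$.*

Both lemmas are proved in Section 6.

### 3.2. A lower estimate for the toroidal expanse

The next two lemmas are proved in Section 4. The first threads one curve through many nonseparating curves. The second is a higher-genus relative of [CHS20, Theorem 3.1].

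**Lemma 3.3.** *Let $P$ be connected, with positive weights and $\nu(P)\ge1$. Then there are a multicurve $\beta$ of at least $\nu(P)/2$ curves carried by $P$, and a simple closed curve $B$ carried by $4P$, such that $B$ crosses each curve of $\beta$ exactly once.*

**Lemma 3.4.** *Let $p,q\ge3$, and let a simple closed curve $B$ cross each of the $q$ curves of a multicurve $\beta$ exactly once. If $G$ realizes each of $3pB$ and $3\beta$, then $C_p\Box C_q$ is a minor of $G$.*

From now on $\lambda=\lceil14400\,C_1\rceil$.

**Corollary 3.5.** *Let $H$ be a model of $G^\circ$, and let $k\ge\lambda$ be an integer. If $P$ is a connected graph in $\Sigma_g$ with positive weights and $k\ell_P\le25\ell_H$, then $k^2\nu(P)\preceq\mathrm{Tex}(G)$.*

*Proof.* Assume $\nu(P)\ge1$, and take $B$ and $\beta$ from Lemma 3.3. For $\gamma\in\{B,\beta\}$ we have $\ell_{k\gamma}\le100\ell_H$, so $k\gamma$ is carried by $400H$ by Lemma 2.2. Lemma 3.1(ii) and (1) give $k\ell_\gamma\le800C_1\ell^\bullet_G$.

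Put $p=\lfloor k/(4800C_1)\rfloor\ge3$. By (2), $G$ realizes $3p\gamma$. Lemma 3.4, applied to $B$ and $p\beta$, gives $\mathrm{Tex}(G)\ge p^2\nu(P)/2$. ∎

### 3.3. An upper estimate for the crossing number

**Theorem 3.6.** *Let $H$ be a connected embedded graph with $m$ edges, all of positive weight. Suppose that $k_P\,\theta(P)\le M$ for every connected subgraph $P$ with at least one edge. Then $H$ has a faithful drawing of cost at most $4mM$.*

The proof is in Section 5.

### 3.4. Matching the two estimates

The link between $\pi$ and $\nu$ is a theorem of Erdős–Pósa type, proved in Section 7. Related cycle packing results on surfaces, with a loss polynomial in $g$, appear in [STV23].

**Theorem 3.7.** *An unweighted subcubic embedded graph $F$ with $g(F)\le g$ has $\Omega(\pi(F)/\Lambda)$ disjoint cycles that are nonseparating in $R(F)$.*

Applying this to $P^\#$ and using Lemma 2.4 gives the following.

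**Corollary 3.8.** *Every graph $P$ in $\Sigma_g$ with positive weights satisfies $\theta(P)\preceq\Lambda\,\nu(P)$.*

### 3.5. Proof of the main theorem

*Proof of Theorem 1.4(a).* The first inequality follows from Theorem 1.3, because $\mathrm{Tex}$ is minor-monotone.

Let $H$ be a model of $G^\circ$, let $P\subseteq H$ be connected with at least one edge, and put $k=k_P$. We claim that
$$k\,\theta(P)\preceq\Lambda\,\mathrm{Tex}(G).\tag{3}$$

Suppose first that $k\ge\lambda$. Then $P'=\lceil P/k\rceil$ satisfies $k\ell_{P'}\le2\ell_H$. By Corollaries 3.8 and 3.5,
$$k\,\theta(P)\le k^2\theta(P')\preceq\Lambda k^2\nu(P')\preceq\Lambda\,\mathrm{Tex}(G).$$

Suppose next that $k<\lambda$. Since $\ell_H\ge\ell_{G^\circ}\ge\ell_G^\bullet$, Lemma 3.2 applies when $C$ is large enough. Take $S$ and $H'$ from it. As $S^*$ is a forest, $H'$ is connected and cellular, and $w(S)\le10g\lambda\le10\lambda\,\pi(H')$. Hence
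$$\pi(H)\le\lambda\pi(H')+w(S)\le11\lambda\,\pi(H').$$

Let $H''$ be $H'$ with the edges of $S$ restored at weight $0$. Then $\eta(H)\le\lambda\eta(H'')+w(S)$. Moreover $\eta(H'')\le\nu(H'')=\nu(H')$, because in a cellular ribbon surface "nonseparating" means nonseparating in $\Sigma_g$. Corollaries 3.8 and 3.5 now give
$$k\,\theta(P)\le\lambda\,\theta(H)\preceq\Lambda\lambda^2\nu(H')\preceq\Lambda\,\mathrm{Tex}(G).$$

This proves (3). By Theorem 3.6, $H$ has a faithful drawing of cost $O(g\Lambda\,\mathrm{Tex}(G))$. Since $H$ carries $G^\circ$, both upper bounds follow from (1). ∎

*Proof of Theorem 1.4(b).* The model constructed in Section 6 requires three computations:

- a lightest cellular subgraph of the dual, which is found in time $n^{O(g)}$ [EH04];
- a triangulation of least distortion of a polygon with $O(g)$ corners, which is found by enumeration;
- $O(g)$ shortest paths.

In a cheapest faithful drawing of $H$, no two edges cross twice. Otherwise, between two of their crossings, reroute the arc that crosses the greater weight of other edges alongside the other arc. This lowers the cost. So a cheapest faithful drawing is among a bounded number of candidates, and we try them all. Converting it to drawings of $G^\circ$ and then of $G$, as in Section 2.1, takes polynomial time. ∎

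The case $k\ge\lambda$ of (3) did not use density. This gives a version with no assumption on the face-width.

**Theorem 3.9.** *Every graph $G$ embedded in $\Sigma_g$ has a set $U$ of $O(g)$ vertices such that $\mathrm{mcr}(G-U)\preceq g\Lambda\,\mathrm{Tex}(G)$.*

*Proof.* At most $36g\lambda$ edges of $G^\circ$ pass through bands of $H$ of weight less than $\lambda$. For each, put in $U$ a vertex whose circle contains one of its ends. The other circles induce a subgraph of $G^\circ$ that has $G-U$ as a minor. It is carried by the subgraph of $H$ consisting of the edges of weight at least $\lambda$. Apply Theorem 3.6 to each component of that subgraph. ∎

## 4. Finding grids in higher surfaces

*Proof of Lemma 3.3.* Take $\nu(P)$ curves as in Definition 2.3. A uniformly random class $z\in H_1(R(P))$ has odd intersection with each of them with probability $1/2$. Fix $z$ such that this holds for at least half of the curves, and let $\beta$ consist of those curves.

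The boundary of a component of $R(P)\setminus\beta$ has even intersection with $z$, and so does each boundary circle of $R(P)$. Hence each component is bordered by an even number of sides of curves of $\beta$.

The multicurve $\beta$ cuts each vertex disc into cells, and the band of each edge $e$ into at most $w(e)+1$ strips. Draw a graph $J$ with a vertex in each cell and an edge along each strip. Its components correspond to those of $R(P)\setminus\beta$. For each $b\in\beta$, add one edge that crosses $b$ inside a vertex disc. The result is connected.

Each component of $J$ contains an even number of ends of added edges, and hence an even number of vertices that now have odd degree. So we can make all degrees even by doubling some edges of $J$.

Pair up consecutive edges at each vertex. This resolves the graph into disjoint simple closed curves. If there are several, then by connectedness two different ones face each other at some vertex, and we reconnect them there into one. Eventually a single simple closed curve $B$ remains. (This is the classical construction of a noncrossing Euler tour.) The curve $B$ crosses each $b\in\beta$ once, and it passes through the band of $e$ at most $2(w(e)+1)\le4w(e)$ times. ∎

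*Proof of Lemma 3.4.* Call the cycles realizing $3pB$ *rows*, and those realizing $3\beta$ *columns*. Draw them in $R(G)$ so that the following holds.

> $(*)$ Each vertex disc contains at most two arcs, these cross at most once, and there are no other crossings.

If a row and a column cross more than once, they form a bigon. An inclusion-minimal bigon is entered by no other curve, since such a curve would cut off a smaller bigon. Exchange the two sides of a minimal bigon by smoothing its corners. This removes two crossings. It preserves $(*)$, the homotopy classes, and the disjointness of the curves within each family. We may thus assume that every row crosses every column exactly once.

The rows can be ordered so that consecutive ones bound an annulus containing no other row. Each column crosses them in this order, so the union of all the curves is a copy $\Gamma$ of $C_{3p}\Box C_{3q}$. The columns of each homotopy class can be ordered in the same way, and their number is divisible by $3$.

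Split the rows, and the columns of each class, into consecutive triples. *Select* the middle curve of each triple. For an edge of $\Gamma$ on a selected curve, both incident faces in $\Sigma_g$ are squares of the grid.

A *star* consists of the four edges at a crossing of two selected curves. A *link* is any other edge of a selected curve. Stars and links form the pattern of the vertices and edges of $C_p\Box C_q$. No face has edges from two of these objects on its boundary. Two of the objects share a vertex only if they are a star and an incident link.

By $(*)$, two edges of $\Gamma$ that meet the same vertex disc share a vertex or a face. Map each star and link to the set of vertices of $G$ whose discs it meets. These sets are connected, and two of them intersect exactly when they come from a star and an incident link. Use the images of the stars as branch sets, and join them by minimal paths inside the images of the links. This gives the minor. ∎

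## 5. Drawing the model in the plane

We remove light edges first. We stop as soon as the removed edges have paid for planarizing what is left in a single step.

*Proof of Theorem 3.6.* Build a rooted tree of connected subgraphs $P$, each with a number $\sigma(P)$. The root is $H$, with $\sigma(H)=0$. A node $P$ is a leaf if $\pi(P)=0$ or $\sigma(P)\ge1$. Otherwise let $e_P$ be a lightest edge of $P$. The children of $P$ are the components $P'$ of $P-e_P$, with
$$\sigma(P')=\sigma(P)+w(e_P)/\pi(P).$$
Since $w(e_P)\le\pi(P)$, we always have $\sigma<2$. Note that the values of $\pi$ on disjoint subgraphs of $P$ sum to at most $\pi(P)$.

Let $Z$ consist of a lightest planarizing set of each leaf, together with those edges $e_P$ that are not bridges of $P$. Joining two graphs of genus $0$ by a bridge keeps the genus $0$. It follows that $P_0=P-Z$ is connected and of genus $0$ for every node $P$.

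**Claim 5.1.** *Every node $P$ satisfies $w(Z\cap E(P))\le(3-\sigma(P))\,\pi(P)$.*

*Proof.* For a leaf the left side is $\pi(P)$. For any other node, induction bounds it by
$$w(e_P)+\bigl(3-\sigma(P)-w(e_P)/\pi(P)\bigr)\pi(P).\qquad\blacksquare$$

Let $P_0\subseteq A\subseteq P$. Call a faithful drawing of $A$ *taut* if no two edges of $P_0$ cross, and each other edge crosses $P_0$ in the least total weight that the rotations at its ends allow. This weight is at most $\eta(P)$.

**Claim 5.2.** *If $A$ has a taut drawing of cost $x$ and $e\in E(P)\setminus E(A)$, then $A+e$ has a taut drawing of cost at most $x+w(e)\bigl(\eta(P)+w(Z\cap E(P))\bigr)$.*

*Proof.* Take a cheapest taut drawing of $A$, and add $e$ along a cheapest taut route. It suffices to show that $e$ crosses each $f\in Z\cap E(A)$ at most once.

Suppose otherwise, and let $e'$ and $f'$ be the arcs of $e$ and $f$ between two of their crossings. By tautness, $e'$ and $f'$ cross $P_0$ in the same weight. In the drawing of $A$ we could replace $f'$ by $e'$ and cut out any loops. By optimality, $f'$ therefore crosses the edges of $Z\setminus\{e,f\}$ in no greater weight than $e'$ does.

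Now reroute $e'$ alongside $f'$, crossing $f$ at most once, and cut out any loops. This is a cheaper taut route for $e$, a contradiction. $\blacksquare$

We construct taut drawings from the leaves upward.

- A leaf $Q$ costs at most $\pi(Q)\theta(Q)$, by Claim 5.2.
- If $e_P$ is a bridge, join the spheres of the two children through the faces containing the prescribed ends of $e_P$. This costs nothing and preserves tautness.
- Any other edge $e_P$ costs at most $3w(e_P)\theta(P)\le3M$, by the two claims.

A leaf with $\pi(Q)>0$ has $\sigma(Q)\ge1$. Summing over leaves $Q$ and their proper ancestors $P$, we get
$$\sum_Q\pi(Q)\theta(Q)\le\sum_Q\sum_{P}\frac{w(e_P)}{\pi(P)}\,\pi(Q)\,\theta(P)\le\sum_Pw(e_P)\theta(P)\le mM.$$
The total cost is at most $4mM$. ∎

## 6. Proofs of Lemmas 3.1 and 3.2

### 6.1. Constructing the model

**Theorem 6.1** (Chang, Conroy, Le, Milenković, Solomon and Than [CCL+23]). *There is an absolute constant $C_0$ with the following property. Take a connected planar graph with nonnegative edge weights, distance function $d$, and a nonempty set of terminals. Its vertices can be partitioned into connected parts, each containing exactly one terminal, so that the following holds. If terminals $u,v$ are joined by an edge of weight $d(u,v)$ whenever their parts are adjacent, then all distances in the resulting graph are at most $C_0d$.*

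*Proof of Lemma 3.1.* Let $X$ be a cellular subgraph of $F^*$ of least weight and, subject to this, with fewest edges. It has one face and no vertex of degree $1$. Its *branch vertices*, those of degree at least $3$, divide it into *threads*. By Euler's formula there are at most $4g-2$ branch vertices and $6g-3$ threads.

Cut the surface along $X$. This gives a closed disc $\Omega$, on whose boundary each thread appears as two *sides*. Let $d$ be the distance in the plane graph that $F^*$ induces on $\Omega$. For an inner vertex $x$ of a thread, let $\omega(x)$ be the distance between its two copies.

*Mark* all branch vertices. On each thread $T$ that has inner vertices, also mark an inner vertex $m_T$ minimizing $\omega$. The copies of marked vertices in $\Omega$ are the terminals.

The boundary arc between two consecutive terminals is a shortest path. Indeed, substituting a lighter path for it would give a lighter connected subgraph that still generates the fundamental group of $\Sigma_g$, and such a subgraph is cellular.

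Apply Theorem 6.1. The parts are disjoint and connected, so no two edges of the resulting graph have interleaved ends on $\partial\Omega$. Extend this graph to a triangulation of the polygon whose corners are the terminals.

Draw the diagonals one by one so that the diagonal $uv$ crosses $F$ in weight $d(u,v)$. They can be kept internally disjoint. An earlier diagonal is a shortest curve, so any excursion across it can be replaced by running alongside it.

Regluing $\Omega$ gives a triangulation of $\Sigma_g$ with fewer than $10g$ vertices, and hence fewer than $36g$ edges. Give each edge the weight in which it crosses $F$, and let $H$ be the dual graph. Then (i) holds, and so does the assertion on positive weights.

For (ii), place $\beta$ so that it avoids the marked vertices and crosses each edge $e^*$ of the triangulation at most $aw(e)$ times. For a path $Q$ between marked vertices, let $j(Q)$ be the least number of crossings with $\beta$ among paths homotopic to $Q$ with fixed ends. By Theorem 6.1,
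$$j(Q)\le aC_0\|Q\|\quad\text{for every walk $Q$ in $\Omega$ between terminals.}\tag{4}$$
For a loop $\gamma$ at a marked vertex and $n\in\mathbb Z$, we also have
$$j(\gamma^n)\le j(\gamma)+|n|\,\ell_\beta(\gamma).\tag{5}$$

To see (5), lift $\beta$ to the universal cover. The complementary regions form a tree, on which $\gamma$ acts with least displacement $\tau\le\ell_\beta(\gamma)$. Let $\delta$ be the distance from the region of the base point to the set of points of least displacement. Then $j(\gamma)=2\delta+\tau$ and $j(\gamma^n)\le2\delta+|n|\tau$.

Let $W$ be a noncontractible closed walk in $F^*$. We show that $\ell_\beta(W)\le8aC_0\|W\|$, which gives (ii) with $C_1=8C_0$.

The visits of $W$ to $V(X)$ divide it into *segments*. Each is a walk in $\Omega$, where for an edge of $X$ we use either copy. A segment is *internal* if both its ends are inner vertices of the same thread. It is a *twin* segment if, in addition, its ends lie on different sides of that thread.

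**Claim 6.2.** *Let a segment $Q$ have an end $x$ that is an inner vertex of a thread $T$. If $Q$ is internal, then the part of $T$ between its ends has weight at most $\|Q\|$. Otherwise, the part of $T$ between $x$ and some end of $T$ has weight at most $\|Q\|$.*

*Proof.* This is clear if $Q$ is an edge of $X$ or if its ends coincide. Otherwise we may assume that $Q$ is a path, so that $X\cup Q$ has two faces.

If $Q$ is internal, the part of $T$ between its ends borders both faces. This holds whether or not $Q$ is a twin segment. If $Q$ is not internal, then one side of $T$ is divided at $x$ between the two faces, while the other side lies in a single face. So one of the two parts of $T$ at $x$ borders both faces.

In either case, deleting that part from $X\cup Q$ leaves a cellular subgraph. The claim follows from the minimality of $X$. $\blacksquare$

Fix an end of a thread $T$ with inner vertices. Let $\gamma_T$ be the loop that crosses $\Omega$ between the two copies of this end on the sides of $T$. Slide both ends of an internal segment along $T$ to this end. A twin segment becomes homotopic to $\gamma_T^{\pm1}$, and any other internal segment becomes trivial.

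The loop $\gamma_T$ is freely homotopic to the corresponding loop at $m_T$. So, for each twin segment $Q$ with an end $x$, (4) and Claim 6.2 give
$$\ell_\beta(\gamma_T)\le aC_0\,\omega(m_T)\le aC_0\,\omega(x)\le2aC_0\|Q\|.\tag{6}$$

If all segments are internal, then $W$ is homotopic to some $\gamma_T^n$, where $|n|$ is at most the number of twin segments. In this case (6) finishes the proof.

Otherwise write $W=Q_1R_1\cdots Q_mR_m$ cyclically. Here each $Q_i$ is a segment that is not internal, and each $R_i$ is a possibly empty sequence of internal segments, all belonging to one thread. Put $s_i=\|Q_i\|+\|R_i\|$.

If $Q_i$ ends inside a thread $T$, choose an end of $T$ as in Claim 6.2. Slide the last vertex of $Q_i$, and the ends of all segments of $R_i$, to that end. The former moves by at most $\|Q_i\|$, and each of the latter by at most $s_i$. After doing this for all $i$, we have the following.

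- $Q_i$ has become a walk in $\Omega$ between terminals, of weight at most $s_{i-1}+2s_i$.
- $R_i$ has become $\gamma_T^n$, where $|n|$ is at most the number of its twin segments. If $n\ne0$, then one twin segment shows that $j(\gamma_T)\le3aC_0s_i$. By (5) and (6), $j(\gamma_T^n)\le5aC_0s_i$.

Summing, with (4) for the first kind of piece, gives $\ell_\beta(W)\le8aC_0\sum_is_i=8aC_0\|W\|$. ∎

### 6.2. Edges of small weight

We grow balls with exponential radii. The analysis by active subpaths and detours is adapted from Kamma, Krauthgamer and Nguyen [KKN15]; see also Filtser [Fi18].

*Proof of Lemma 3.2.* Put $N=\lceil\ln10g\rceil$ and $L=\lambda N$. Then $H^*$ has at most $e^N$ vertices, and its closed walks of weight at most $81L$ are contractible.

While some vertex of $H^*$ is uncovered, choose one, and draw an independent exponential radius of mean $10\lambda$. Form the ball of that radius around it, using only uncovered vertices and edges of weight less than $\lambda$. Declare the ball covered, and add a shortest-path tree of it to $S^*$. In the end $S^*$ is a forest. With probability at least $1-e^{-3N}$, all radii are at most $40L$.

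For each pair of vertices at distance less than $L$, fix a shortest path $Q$. Partition $V(Q)$ into at most $N$ subpaths of weight less than $\lambda$, and call these *active*. When a new ball contains active vertices, deactivate the whole part of $Q$ from the first such vertex to the last. Replace that part by the path in the tree of the ball. Active vertices are always uncovered, and the replaced parts are nested or disjoint. So, if $u$ balls meet active vertices of $Q$, the final walk has at most $u-1$ edges outside $S^*$, all of them edges of $Q$.

Condition on the past and on the next ball meeting an active vertex. By memorylessness, with probability at least $e^{-1/10}>0.9$ the ball contains the entire active subpath of the nearest active vertex. In that case the number $a$ of active subpaths decreases. In any case it increases by at most $1$.

Since $0.9/3+0.1\cdot3=3/5$, the quantity $(5/3)^u3^a$, with $u$ counted so far, is a supermartingale. Hence
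$$\Pr[u>12N]\le3^N(3/5)^{12N}\le e^{-5N}.$$
There are at most $e^{2N}$ paths $Q$. So we can fix an outcome in which all radii are at most $40L$ and $u\le12N$ for every $Q$. Each replacement is then a homotopy, since the old and new parts together weigh at most $81L$.

Let $W$ be a noncontractible closed walk in $H^*$. Split it into at most $2\|W\|/L$ subwalks of weight less than $L$, separated by single edges. Replace each subwalk by the fixed shortest path between its ends, which is homotopic to it, and then make the replacements above. The edges of the result outside $S^*$ number at most $24\|W\|/\lambda$, and they weigh at most $\|W\|$ in total. Hence $\ell_{H'}(W)\le25\|W\|/\lambda$. ∎

## 7. Proof of Theorem 3.7

### 7.1. Setup

Let $\mu(F)$ be the largest number of disjoint cycles of $F$ that are nonseparating in $R(F)$, and let $h=g(F)$. Cap the boundary circles of $R(F)$ with discs. We take duals and homology in the resulting closed surface, which may be disconnected.

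For $Y\subseteq E(F)$, let $\langle Y\rangle$ be the subspace of homology spanned by the cycles of $Y^*$. By duality, the cycles of $F-Y$ span its orthogonal complement $\langle Y\rangle^\perp$ under the intersection form. The rank of the form on $\langle Y\rangle^\perp$ is $2g(F-Y)$. Thus $g(F-Y)$ depends only on $\langle Y\rangle$, and
$$h-g(F-Y)\ \le\ \dim\langle Y\rangle\ \le\ 2\bigl(h-g(F-Y)\bigr).\tag{7}$$

**Observation 7.1.** *If the cycles of a subcubic embedded graph span a homology subspace of dimension $r\le2g$, then the graph has $\Omega(r/\Lambda)$ disjoint homologically nontrivial cycles.*

*Proof.* Take a subgraph of cycle rank $r$ whose cycle space injects into homology. Deleting a vertex lowers the cycle rank by at most $2$, so at least $r/2$ vertices are needed to meet all its cycles. By the Erdős–Pósa theorem [EP65], a graph without $j$ disjoint cycles has $O(j\log j)$ vertices that meet all cycles. ∎

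Call $F$ *$t$-robust* if $|Y|\ge t\,(g(F)-g(F-Y))$ for all $Y$. A *$t$-reduction* is a set $Y$ minimizing $|Y|+t\,g(F-Y)$. For such a set, $F-Y$ is $t$-robust and $|Y|\le t\,(g(F)-g(F-Y))$.

Put $\varepsilon=1/864$ and $t_0=\lceil2C_1/\varepsilon\rceil$.

**Lemma 7.2.** *There is an absolute constant $A$ such that, for every integer $t\ge t_0$, every $t$-robust subcubic graph $F$ of genus $h\le g$ satisfies $\pi(F)+th\le A\Lambda\,\mu(F)$.*

This implies Theorem 3.7. Deleting a $t_0$-reduction shows that $\pi(F)\le t_0h+A\Lambda\mu(F)$, and $h\preceq\Lambda\mu(F)$ by Observation 7.1.

### 7.2. Doubling the scale

*Proof of Lemma 7.2.* We use induction on $|E(F)|-t$. If this number is negative then $h=0$, and for $h=0$ there is nothing to prove. Let $Y$ be a $2t$-reduction and put $d=h-g(F-Y)$, so that $|Y|\le2td$.

If $d\le h/4$, then
$$\pi(F)+th\le\pi(F-Y)+2td+th\le\pi(F-Y)+2t(h-d),$$
and induction applied to $F-Y$ and $2t$ finishes the proof.

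So assume $d>h/4$. The *level* of a dual vertex is its distance from $Y^*$, possibly infinite. Let $N$ be the set of edges whose dual ends both have level at most $t$. Define $N^+$ in the same way with $t+1$. In a subcubic graph, two edges with a common vertex have a common face. Hence no edge of $F-N^+$ shares a vertex with an edge of $N$. We show that deleting $N^+$ loses little, while $N$ contains many cycles.

**Claim 7.3.** $\pi(F)\le\pi(F-N^+)+22th$.

*Proof.* By minimality, dropping any edge from $Y$ changes $\langle Y\rangle$. So every edge of $Y^*$ is on a cycle, and the cycle space of $Y^*$ injects into homology. In particular, $Y^*$ has at most $2h$ components.

Let $T^*$ be a breadth-first forest rooted at level $0$ that spans the levels up to $t+1$. Let $Z$ be a smallest planarizing set of $F-N^+$. Choose a minimal set $U\subseteq Z\cup N^+$ with
$$\langle Y\cup T\cup U\rangle=\langle Z\cup N^+\rangle.$$
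Again by minimality, the cycle space of $(Y\cup T\cup U)^*$ injects into homology, and every edge of $U^*$ is on a cycle of this graph.

Contract each component of $(Y\cup T)^*$ to a vertex. The result has cycle rank at most $2h$ and no vertex of degree $1$. So the sum of $\deg v-2$ over its non-isolated vertices is at most $4h$. There are at most $2h$ contracted vertices, and therefore at most $8h$ ends of edges of $U^*$ lie at them.

It follows that $|U\cap N^+|\le4h$. Also, an edge of $T^*$ on a cycle lies on the path from one of these ends to its root, so there are at most $8h(t+1)$ such edges. Discarding the rest of $T$ does not change the subspace. We are left with a planarizing set of $F$ of size at most $|Z|+2th+4h+8h(t+1)$. $\blacksquare$

**Claim 7.4.** *The set $N$ contains $\Omega(th/\Lambda)$ disjoint nonseparating cycles.*

*Proof.* Give weight $1$ to the edges of $N$, and weight $0$ to the set $\overline N$ of all other edges. Let $H$ be the union of models of the components of positive genus. It has at most $36h$ edges. Let $L$ be the set of its edges of weight less than $\varepsilon t$.

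By Lemma 3.1(i), the edges of $L^*$ can be drawn so that together they cross a set $W\subseteq N$ with $|W|\le36\varepsilon th$, and otherwise only edges of $\overline N$. Thus $\langle L\rangle\subseteq\langle W\cup\overline N\rangle$.

For some $i$ with $0\le i<t$, at most $|W|/t$ edges of $W^*$ join level $i$ to level $i+1$. Divide the edges of $(W\cup\overline N)^*$ into three groups.

- Edges with both ends at level at most $i$ belong to $W^*$. By robustness and (7), their cycles span dimension at most $2|W|/t$.
- Edges with both ends above level $i$ form a subgraph disjoint from $Y^*$. Its cycles lie in $\langle Y\rangle^\perp$, which has dimension at most $2h-d$ by (7).
- The remaining edges join levels $i$ and $i+1$, so they belong to $W^*$. There are at most $|W|/t$ of them, and each adds at most $1$ to the dimension.

The first two groups are vertex-disjoint. Therefore
$$\dim\langle L\rangle\le2h-d+3|W|/t\le2h-h/4+108\varepsilon h=2h-h/8.$$

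So the cycles of $H-L$ span dimension at least $h/8$. By Observation 7.1, $H-L$ contains a multicurve $\beta$ of $\Omega(h/\Lambda)$ nonseparating cycles. The multicurve $\lceil\varepsilon t\rceil\beta$ is carried by $H$, so $\varepsilon t\,\ell_\beta\le C_1\ell_N$ by Lemma 3.1(ii). As $N$ is subcubic, (2) shows that it realizes $\lfloor\varepsilon t/(2C_1)\rfloor\beta$. This multiplier is $\Omega(t)$, because $t\ge t_0$. $\blacksquare$

Obtain $F'$ from $F-N^+$ by deleting a $2t$-reduction, which has at most $2th$ edges. By Claim 7.3 and induction,
$$\pi(F)+th\le\pi(F')+25th\le A\Lambda\mu(F')+25th.$$
By Claim 7.4, $\mu(F)\ge\mu(F')+c'th/\Lambda$ for an absolute constant $c'>0$. So $A=25/c'$ works. ∎

## 8. The bound is optimal

Expanders of large girth were used by Robertson, Seymour and Thomas [RST94] to exclude large planar grid minors. We use thickened versions of such graphs.

*Proof of Theorem 1.4(c).* It suffices to find a subcubic graph $G$ with $\mathrm{fw}(G)\ge r$ and $g\Lambda\,\mathrm{Tex}(G)\preceq\mathrm{cr}(G)$. Indeed, subcubic minors are topological minors, so $\mathrm{mcr}(G)=\mathrm{cr}(G)$. Replacing each edge by $\lfloor\Delta/3\rfloor$ parallel edges multiplies $\mathrm{cr}$ by $\lfloor\Delta/3\rfloor^2$. It preserves $\mathrm{Tex}$, and it does not decrease $\mathrm{mcr}$ or the face-width.

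We take $G=(kX)^\#$, where $X$ is cellularly embedded in $\Sigma_g$ and $k\ge2r$. By Lemma 2.2, $\mathrm{fw}(G)\ge k/2\ge r$. For bounded $g$ any $X$ works, since $\mathrm{Tex}(G)\le12\,\mathrm{cr}(G)$. So let $g$ be large.

Choose an even $n$ with $n-4g=\Theta(g/\sqrt{\log g})$. With high probability, a random cubic graph on $n$ vertices has edge expansion bounded below by a positive constant [Bo88]. Its expected number of $j$-cycles is $O(2^j)$, so with high probability it also has at most $\sqrt n$ cycles of length at most $\gamma=\frac14\log_2n$. Take such a graph, destroy its short cycles by deleting one edge at a time, and fix any rotation scheme.

Every connected spanning subgraph now has $O(n/\log n)$ faces. If it has $m$ edges, its genus is therefore $(m-n)/2+O(n/\log n)$. In particular, the genus is initially at least $g$. Delete non-bridges one at a time until it equals $g$, and call the result $X$. Only $o(n)$ edges have been deleted in total, and the girth of $X$ exceeds $\gamma$. Take $k\ge\max\{2r,\gamma\}$.

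Each gadget of $G$ is planar and has between $k^2$ and $18k^2$ vertices.

**Claim 8.1.** $\mathrm{cr}(G)=\Omega(n^2k^2)$.

*Proof.* Let $b$ be the least number of edges between two parts of $V(G)$ that each contain at least a third of the vertices. Subcubic graphs satisfy $b^2\preceq\mathrm{cr}(G)+|V(G)|$ [PSS96]. So it suffices to show that $b>\delta^2nk$ for a small absolute $\delta>0$.

Suppose not. Call $v\in V(X)$ *good* if fewer than $\delta k$ cut edges meet its gadget. At most $2\delta n$ vertices are not good. In a good gadget, all but at most $\delta k$ circles are uncut, and an uncut strand joins them. So they lie in one part, to which we assign $v$. Adjacent good vertices are assigned to the same part, since some strand between them is uncut.

Counting the vertices of $G$ shows that, for small $\delta$, each part receives at least $n/100$ good vertices. At most $6\delta n$ edges of $X$ leave the set of good vertices of one part. For small $\delta$ this contradicts expansion. $\blacksquare$

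**Claim 8.2.** $\mathrm{Tex}(G)=O(nk^2/\gamma)$.

*Proof.* Call a cycle of $G$ *essential* if it is noncontractible in $R(X)$. An essential cycle uses more than $\gamma$ of the at most $3nk/2$ edges between gadgets. So there are at most $3nk/(2\gamma)$ disjoint essential cycles.

A connected subgraph without essential cycles lifts to the universal cover of $R(X)$. There the gadgets form a tree. Each has treewidth $O(k)$ and at most $3k$ outgoing edges. Hence such a subgraph has treewidth less than $ak$, for an absolute integer $a$. In particular, it has no planar $ak\times ak$ grid minor.

Let $\Gamma=C_p\Box C_q$, with $3\le p\le q$, be a minor of $G$. Let $\Gamma'\subseteq G$ be a minimal subgraph with this minor. Put $s=(a+6)k$. We choose $\Omega(pq/k)$ disjoint triples of consecutive cycles in $\Gamma$.

- If $p<2s$, take $\lfloor q/3\rfloor$ triples of consecutive copies of $C_p$.
- If $p\ge2s$, take $\lfloor p/s\rfloor\lfloor q/s\rfloor$ disjoint $s\times s$ blocks. Each block consists of a central $ak\times ak$ grid and $3k$ concentric cycles, which form $k$ triples.

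Let $Z$ be the middle cycle of a triple, and $Z'$ the corresponding cycle of $\Gamma'$. Suppose that $Z'$ is not essential, so that it bounds a disc in $R(X)$. Since $Z$ is induced and $\Gamma'$ is minimal, every component of the point set $\Gamma'\setminus Z'$ contains the part of $\Gamma'$ representing some component of $\Gamma-V(Z)$.

No such component lies in the disc. For $p<2s$, the graph $\Gamma-V(Z)$ is connected, so otherwise $\Gamma$ would be planar. For $p\ge2s$, each component of $\Gamma-V(Z)$ contains the central grid of a block, so otherwise the disc would contain an essential cycle.

The disc is therefore a face of $\Gamma'$. Take three vertices of $Z$ that are adjacent to both other cycles of the triple. Join their branch sets to a new vertex inside the disc. Together with the two other cycles, this gives a $K_{3,3}$ minor. Doing so for all such triples gives disjoint $K_{3,3}$ minors in a graph embedded in $\Sigma_g$. By additivity of the genus [BHKY62], there are at most $g$ of them.

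All other triples give disjoint essential cycles. Thus $pq/k\preceq g+nk/\gamma$. The claim follows, since $g\le n$ and $k\ge\gamma$. $\blacksquare$

The two claims give $n\gamma\,\mathrm{Tex}(G)\preceq\mathrm{cr}(G)$, and $n\gamma=\Theta(g\log g)$. ∎

## 9. Concluding remarks

**The density threshold.** Theorem 1.4(c) shows that no threshold on the face-width yields a better ratio. We have not shown that the threshold $O(\log g)$ is itself necessary. Some threshold is needed, since a planar grid plus one edge can have large crossing number and toroidal expanse $0$ [CHS20]. Whether an absolute constant suffices for the ratio $g\log g$ is left open. By Theorem 3.9, the difficulty is confined to $O(g)$ vertices.

**Approximation.** Theorem 1.4(b) concerns dense embeddings only, and we do not improve the density-free algorithm of [CHS20]. Part (c) limits the toroidal expanse as a lower bound on the crossing number. It does not rule out a better approximation ratio for the cheapest faithful drawing of the model.

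**Nonorientable surfaces.** Our arguments use two-sided curves throughout. As observed in [CHS20], a nonorientable analogue would also have to take projective and Klein bottle grids into account.
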